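\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,enumerate}

\title[A short proof of the sharp bound for Stark type operators]{A short proof of the sharp bound for finitely many embedded eigenvalues of perturbed Stark type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
For the operators $Hu=-u''-x^{\alpha}u+qu$ with $\frac23<\alpha<2$, W.~Liu showed that a potential with $\limsup_{x\to\infty}x^{1-\frac{\alpha}{2}}|q(x)|\leq 48(2-\alpha)\sqrt{N\ln N}$ can have $L^2(\R^+)$ solutions at exactly $N\geq2$ energies. We give a short self-contained proof, in which the potential is built from a Riesz product of its own Pr\"ufer angles. The proof covers all $0<\alpha<2$ and yields the bound $2(2-\alpha)\sqrt N$, which is optimal up to an absolute constant.
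\end{abstract}
\maketitle

\section{Introduction}
A Stark type operator on $L^2(\R^+)$ has the form $Hu=-u''-x^{\alpha}u+qu$, where $0<\alpha<2$ and $q$ is a real perturbation. The case $\alpha=1$ models an electron in a uniform field. We study how large $q$ has to be for the equation
\begin{equation}\label{sch}
 -u''-x^{\alpha}u+qu=Eu
\end{equation}
to have square integrable solutions at many energies. Set
\[
 P=\{E\in\R: \eqref{sch}\text{ has a nonzero solution in }L^2(\R^+)\}
\]
and
\[
 a(q)=\limsup_{x\to\infty}x^{1-\frac{\alpha}{2}}|q(x)|.
\]
Liu proved the following lower and upper bounds. We quote them for comparison and do not use them in the proofs.

\begin{theorem}[{\cite[Theorem 1.5]{LiuCriteria}}]\label{lower}
One has $a(q)\geq\frac{2-\alpha}{\sqrt2}(\#P)^{\frac12}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{LiuSharp}}]\label{upper}
If $\frac23<\alpha<2$ and $N\geq2$, then some potential $q$ satisfies $\#P=N$ and $a(q)\leq48(2-\alpha)\sqrt{N\ln N}$.
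\end{theorem}

The value $N=1$ has to be left out of Theorem \ref{upper}, since the bound would read $a(q)=0$, contrary to Theorem \ref{lower}. These results concern the first of two questions raised in \cite{LiuSharp}.

\smallskip
{\bf Question 1:} How small can $\gamma$ be if, for every $N$, some $q$ has $\#P\geq N$ and $a(q)\leq CN^{\gamma}$, with $C$ independent of $N$?
\smallskip

Liu conjectured that the answer is $\frac12$ in the whole range $0<\alpha<2$. The purpose of this paper is to give a simple proof of Theorem \ref{upper}. The proof also removes the logarithm and the restriction on $\alpha$, and so confirms the conjecture.

\begin{theorem}\label{main}
Let $0<\alpha<2$ and $N\geq1$. There is $q\in C^{\infty}[0,\infty)$ with $\#P=N$ and
\begin{equation}\label{bound}
 a(q)\leq2(2-\alpha)\sqrt N.
\end{equation}
More precisely, let $\theta_1,\dots,\theta_N\in[0,\pi]$, and let $E_1,\dots,E_N\in\R$ be such that
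\begin{equation}\label{diss}
 \text{the $3^N$ sums }\sum_{j=1}^Nn_jE_j,\quad n\in\{-1,0,1\}^N,\quad\text{are distinct}
\end{equation}
(for example, $E_j=3^j$). Then $q$ can be chosen so that $P=\{E_1,\dots,E_N\}$ and, at each $E_j$, the solution with
\begin{equation}\label{bc}
 u(0)=\cos\theta_j,\qquad u'(0)=\sin\theta_j
\end{equation}
belongs to $L^2(\R^+)$.
\end{theorem}

The second question of \cite{LiuSharp} is about prescribed energies.

\smallskip
{\bf Question 2:} How small can $\gamma$ be if $P$ is required to contain an arbitrary given set of $N$ points?
\smallskip

We do not settle Question 2, although Theorem \ref{main} gives the exponent $\frac12$ for all $(E_1,\dots,E_N)$ outside finitely many hyperplanes. For arbitrary energies, our argument reproves \cite[Theorem 1.4]{LiuSharp}, now with a smooth potential and with $P$ determined exactly.

\begin{theorem}\label{second}
Let $0<\alpha<2$ and $\varepsilon>0$. Given distinct $E_1,\dots,E_N\in\R$ and any $\theta_1,\dots,\theta_N\in[0,\pi]$, there is $q\in C^{\infty}[0,\infty)$ such that
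\[
 a(q)\leq(2-\alpha+\varepsilon)N,
\]
$P=\{E_1,\dots,E_N\}$, and at each $E_j$ the solution with \eqref{bc} belongs to $L^2(\R^+)$.
\end{theorem}

Let us describe the earlier constructions. Naboko and Pushnitskii \cite{NP} embedded rationally independent energies in the spectrum of Stark type operators, and Liu \cite{LiuCriteria} treated arbitrary energies by gluing. The proof of Theorem \ref{upper} in \cite{LiuSharp} builds on the work of Simon \cite{Simon} and Remling \cite{Remling} for $-D^2+V$. After a Liouville transformation, it takes a sum of $N$ Wigner--von Neumann type terms with phases fixed in advance. The decaying solutions are then found by several changes of unknowns and a Levinson type iteration. Finally, the sum is bounded by a probabilistic estimate for trigonometric polynomials. The reduction to such polynomials is what requires $\alpha>\frac23$.

We replace these steps by two known devices. The first is to define the potential in terms of the Pr\"ufer angles of the solutions that are meant to decay. Kiselev \cite[Section 2]{Kiselev} did this for $-D^2+V$ at several energies at once. It is done in \cite{LiuCriteria} for Stark type operators, one energy at a time, and in \cite{LiuLyu} for pairs of energies in the discrete setting. With this device we never have to search for a decaying solution, and its boundary condition can be chosen freely. The second device is the bounded Riesz product of Salem and Zygmund \cite{SZ}, from the theory of lacunary series. In our notation, the function
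\[
 \sqrt N\,\operatorname{Im}\prod_{j=1}^N\Big(1+\frac{i}{\sqrt N}\sin2t_j\Big)
\]
equals $\sum_j\sin2t_j$ plus terms of higher degree, yet its modulus is at most $\sqrt{eN}$.

Our contribution is to combine the two. Under \eqref{diss}, the terms of higher degree do not resonate at any $E_j$, and they are too small to produce an $L^2$ solution at another energy. The only oscillatory estimate needed is one integration by parts.

\section{Preparations}
Throughout, $\sigma=1-\frac{\alpha}{2}\in(0,1)$. The symbol $O(\cdot)$ refers to $x\to\infty$, and its constants may depend on everything except $x$. An omitted lower limit of integration stands for a large fixed number. Since $q$ and $E$ are real, it is enough to consider real solutions of \eqref{sch}.

Let $q$ be continuous and let $u$ be a nonzero real solution. For $x>0$ with $x^{\alpha}+E>0$, put $k=k_E(x)=\sqrt{x^{\alpha}+E}$. The modified Pr\"ufer variables (cf.\ \cite{KLS}) are the $C^1$ functions $R>0$ and $\varphi$ given by
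\[
 k^{\frac12}u=R\sin\varphi,\qquad k^{-\frac12}u'=R\cos\varphi.
\]
Differentiating and using $u''=(q-k^2)u$, we find
\begin{align}
 \varphi'&=k+\frac{k'}{2k}\sin2\varphi-\frac qk\sin^2\varphi,\label{angle}\\
 (\ln R^2)'&=\frac qk\sin2\varphi-\frac{k'}{k}\cos2\varphi.\label{radius}
\end{align}
We also note that
\begin{equation}\label{coeff}
 \frac{x^{-\sigma}}{k}=\frac1x+O(x^{-1-\alpha}),\qquad \frac{k'}{k}=\frac{\alpha}{2x}+O(x^{-1-\alpha}).
\end{equation}

Versions of the next estimate for one or two phases appear in \cite{LiuCriteria,LiuSharp}.

\begin{proposition}\label{osc}
Suppose $q=O(x^{-\sigma})$. Let $\varphi_1,\dots,\varphi_m$ be Pr\"ufer angles of solutions at energies $\lambda_1,\dots,\lambda_m$, not necessarily distinct. Let $\psi=\sum_ln_l\varphi_l$ with $n_l\in\Z$. If $\sum_ln_l$ and $\sum_ln_l\lambda_l$ are not both zero, then
\[
 \int^{x}e^{2i\psi(y)}\,\frac{dy}{y}=O(1).
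\]
\end{proposition}

\begin{proof}
Let $G(s)=\sum_ln_l\sqrt{1+\lambda_ls}$. By \eqref{angle} and \eqref{coeff},
\[
 \psi'(x)=x^{\frac{\alpha}{2}}G(x^{-\alpha})+O(x^{-1}).
\]
The hypothesis says that $G(0)$ and $G'(0)$ are not both zero, so $K(s)=s/G(s)$ is analytic near $0$. For large $x$, put $h(x)=x^{-\sigma}K(x^{-\alpha})$. Then
\[
 h=O(x^{-\sigma}),\qquad h'=O(x^{-1-\sigma}),\qquad h\psi'=\frac1x+O(x^{-1-\sigma}).
\]
Hence $(he^{2i\psi})'=\frac{2i}{x}e^{2i\psi}+O(x^{-1-\sigma})$. Since $\sigma>0$, integration gives the claim.
\end{proof}

\section{Asymptotic behavior of solutions for a class of potentials}
Fix distinct $E_1,\dots,E_N\in\R$. Let $F:\R^N\to\R$ be a trigonometric polynomial of the form
\begin{equation}\label{F}
 iF(t)=\sum_{n\in\Z^N}c_ne^{2in\cdot t},\qquad c_n\in\R.
\end{equation}
For $E\in\R$, the frequencies that resonate at $E$ form the set
\[
 \Lambda(E)=\Big\{n\in\Z^N:\ c_n\neq0,\quad\sum_jn_j=1,\quad\sum_jn_jE_j=E\Big\}.
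\]
We write $e_1,\dots,e_N$ for the standard basis of $\Z^N$.

\begin{theorem}\label{key}
Assume that
\begin{enumerate}[\rm(i)]
 \item $\Lambda(E_j)=\{e_j\}$ and $c_{e_j}>\sigma$ for each $j$;
 \item $\sum_{n\in\Lambda(E)}|c_n|\leq\sigma$ for each $E\notin\{E_1,\dots,E_N\}$.
\end{enumerate}
Then for any $\theta_1,\dots,\theta_N$ there is $q\in C^{\infty}[0,\infty)$ such that $a(q)\leq\max|F|$, $P=\{E_1,\dots,E_N\}$, and at each $E_j$ the solution with \eqref{bc} belongs to $L^2(\R^+)$.
\end{theorem}

\begin{proof}
{\it The potential.} Take $x_0>0$ with $x_0^{\alpha}+E_j>0$ for all $j$. Let $w$ be a smooth function that vanishes on $[0,x_0+1]$ and equals $x^{-\sigma}$ for large $x$. We set $q=0$ on $[0,x_0]$. This determines on $[0,x_0]$ the solution $u_j$ at energy $E_j$ with initial data \eqref{bc}. Let $\varphi_j(x_0)$ be a value of its Pr\"ufer angle at $x_0$.

Write $\Phi=(\varphi_1,\dots,\varphi_N)$ and substitute
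\begin{equation}\label{q}
 q(x)=-w(x)F(\Phi(x))
\end{equation}
into the $N$ equations \eqref{angle} with $\varphi=\varphi_j$ and $k=k_{E_j}$. This gives a first order system for $\Phi$. Its right-hand side is smooth in $(x,\Phi)$ and periodic in each $\varphi_j$, hence bounded when $x$ stays in a compact interval. So the solution with the chosen initial value exists and is smooth on $[x_0,\infty)$.

Now define $q$ on $[x_0,\infty)$ by \eqref{q}. Then $q\in C^{\infty}[0,\infty)$ and $a(q)\leq\max|F|$. Continue $u_j$ as a solution of \eqref{sch} with this $q$. Its Pr\"ufer angle and $\varphi_j$ solve the same scalar equation \eqref{angle} and agree at $x_0$, so they coincide.

{\it The amplitude of a solution.} Let $u$ be any nonzero real solution at any $E\in\R$, with Pr\"ufer variables $R,\varphi$. Multiplying \eqref{F} at $t=\Phi$ by $e^{-2i\varphi}$ and taking real parts, we get
\[
 F(\Phi)\sin2\varphi=\sum_nc_n\cos2(n\cdot\Phi-\varphi).
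\]
Therefore, by \eqref{radius}, \eqref{coeff} and \eqref{q},
\[
 (\ln R^2)'=-\frac1x\sum_nc_n\cos2(n\cdot\Phi-\varphi)-\frac{\alpha}{2x}\cos2\varphi+O(x^{-1-\alpha}).
\]
Proposition \ref{osc} applies to $\psi=\varphi$. It also applies to $\psi=n\cdot\Phi-\varphi$ unless $\sum_jn_j=1$ and $\sum_jn_jE_j=E$. Thus
\begin{equation}\label{asym}
 \ln R^2(x)=-\sum_{n\in\Lambda(E)}c_n\int^x\cos2\big(n\cdot\Phi(y)-\varphi(y)\big)\,\frac{dy}{y}+O(1).
\end{equation}

{\it The set $P$.} For $u=u_j$ we have $\varphi=\varphi_j$, so (i) and \eqref{asym} give $\ln R^2=-c_{e_j}\ln x+O(1)$. Hence
\[
 u_j^2\leq\frac{R^2}{k}=O\big(x^{-c_{e_j}-\frac{\alpha}{2}}\big).
\]
Since $c_{e_j}+\frac{\alpha}{2}>1$, we conclude that $u_j\in L^2(\R^+)$.

If $E\notin\{E_1,\dots,E_N\}$, then (ii) and \eqref{asym} give $\ln R^2\geq-\sigma\ln x+O(1)$. So for some $b>0$ and all large $x$,
\[
 u^2=\frac{R^2}{k}\sin^2\varphi\geq b\,\frac{1-\cos2\varphi}{x}.
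\]
By Proposition \ref{osc}, $\int^xu^2\geq b\ln x+O(1)$. As $u$ was arbitrary, $E\notin P$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

\begin{proof}[\bf Proof of Theorem \ref{second}]
Take $F(t)=(2-\alpha+\varepsilon)\sum_j\sin2t_j$. The nonzero coefficients in \eqref{F} are $c_{\pm e_j}=\pm(\sigma+\frac{\varepsilon}{2})$. Thus $\Lambda(E_j)=\{e_j\}$, and $\Lambda(E)$ is empty for every other $E$. Since $|F|\leq(2-\alpha+\varepsilon)N$, Theorem \ref{key} gives the result.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The energies $E_j=3^j$ satisfy \eqref{diss}: in a nontrivial relation $\sum_jm_j3^j=0$ with integers $|m_j|\leq2$, the first nonzero $m_j$ would be divisible by $3$. So it suffices to prove the second statement.

Put $\delta=\frac{1}{2\sqrt N}$ and $\rho=\frac65\sigma$, and define
\[
 \Pi(t)=\prod_{j=1}^N(1+2i\delta\sin2t_j)=\prod_{j=1}^N\big(1+\delta e^{2it_j}-\delta e^{-2it_j}\big),
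 \qquad F=\frac{\rho}{\delta}\operatorname{Im}\Pi.
\]
We have $|\Pi|^2\leq(1+\frac1N)^N<e<\frac{25}{9}$, and so
\[
 |F|\leq\frac53\cdot\frac{\rho}{\delta}=2(2-\alpha)\sqrt N.
\]

Conjugating $\Pi$ has the same effect as changing the sign of $\delta$. Hence $i\operatorname{Im}\Pi$ consists of the terms of $\Pi$ that have odd degree in $\delta$. Writing $|n|=\sum_j|n_j|$ and expanding the product, we see that the nonzero coefficients in \eqref{F} are
\[
 c_n=\pm\rho\,\delta^{|n|-1},\qquad n\in\{-1,0,1\}^N,\quad|n|\text{ odd},
\]
and that $c_{e_j}=\rho>\sigma$.

By \eqref{diss}, each set $\Lambda(E)$ has at most one element. In particular $\Lambda(E_j)=\{e_j\}$, which proves (i). If $E\notin\{E_1,\dots,E_N\}$ and $n\in\Lambda(E)$, then $n$ is none of the vectors $\pm e_j$. So $|n|\geq3$ and $|c_n|\leq\rho\delta^2\leq\frac{\rho}{4}<\sigma$, which proves (ii). Theorem \ref{key} now provides the required potential.
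\end{proof}

\end{document}
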